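\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Anomalies of Elliptic Hypergeometric Integrals]
{Anomaly matching for elliptic hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elliptic analog of the Ore--Sato theorem is proved. Multiple elliptic
hypergeometric integrals without gauge anomalies are shown to satisfy linear
difference equations whose coefficients are Jacobi forms. It is deduced that
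every identity between two such nonzero integrals is totally elliptic, as was
conjectured by Spiridonov and Vartanov. For gauge theories with a semisimple
gauge group and with $R$-charges between $0$ and $2$, the superconformal index
is shown to determine the whole anomaly polynomial, including the central
charges $\mathbf a$ and $\mathbf c$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The two sides of an identity between integrals may have different numbers of
integration variables and different symmetries, and it is usually hard to say
what their integrands must have in common. In this paper we consider this
question for elliptic hypergeometric integrals. The answer is given in terms of
a cubic polynomial, whose coefficients are known in quantum field theory as the
't~Hooft anomalies.

Let $e(u)=e^{2\pi iu}$, $p=e(\tau)$, $q=e(\sigma)$, where $\tau,\sigma$ lie in
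the upper half-plane $\HH$. We write the theta function and the elliptic gamma
function additively:
$$
\theta(u)=\prod_{j\ge0}(1-e(u)p^j)(1-e(-u)p^{j+1}),\qquad
\Gamma(u)=\prod_{j,k\ge0}\frac{1-e(-u)p^{j+1}q^{k+1}}{1-e(u)p^jq^k}.
$$
Let $\tilde\theta$ be the function $\theta$ with $q$ in place of $p$, and put
$\kappa=\prod_{j\ge1}(1-p^j)(1-q^j)$. We have
\begin{gather}
\Gamma(u+\sigma)=\theta(u)\Gamma(u),\quad
\Gamma(u+\tau)=\tilde\theta(u)\Gamma(u),\quad
\Gamma(u)\Gamma(\tau+\sigma-u)=1, \label{gamma}\\
\theta(v+\tfrac\tau2+k\tau)=(-1)^k\,e(-kv-\tfrac12k^2\tau)\,
\theta(v+\tfrac\tau2),\qquad k\in\Z. \label{quasi}
\end{gather}

Denote by $T_i$ the shift $z_i\to z_i+\sigma$. A nonzero meromorphic function
$\Delta(z)$ on $\C^n$ is an \emph{elliptic hypergeometric term} if its
\emph{certificates} $T_i\Delta/\Delta$ have periods $1$ and $\tau$ in each
variable. The integrals of such terms were introduced by Spiridonov
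\cite{spi:theta}, who also posed the problem of finding their general form. The
basic example is his elliptic beta integral \cite{spi:beta}
\begin{equation}\label{beta}
\frac\kappa2\int_0^1\frac{\prod_{j=1}^6\Gamma(x_j+z)\Gamma(x_j-z)}
{\Gamma(2z)\Gamma(-2z)}\,dz=\prod_{j<k}\Gamma(x_j+x_k),
\end{equation}
where $\im x_j>0$ and $\sum x_j=\tau+\sigma$. Many evaluations and
transformations of multiple integrals are known; see \cite{rai:trans,sv:dual}.
Dolan and Osborn \cite{do} recognized them as equalities between superconformal
indices of dual gauge theories.

Given such an identity, take the ratio $\Delta(z,x)/\Delta'(z',x)$ of its two
integrands, where $x$ is the list of free parameters. The identity is
\emph{totally elliptic} if the certificates of this ratio with respect to
$z,z',x$ are elliptic in $z,z',x$ and also in $\sigma$. When fractional powers
occur, the steps and periods are replaced by suitable multiples. On the basis of
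a long list of examples, Spiridonov and Vartanov proposed the following
\cite{sv:dual,spi:terms}.

\begin{conjecture}
An exact evaluation or a transformation formula for elliptic hypergeometric
integrals can exist only if it is totally elliptic.
\end{conjecture}

Later they showed that all the anomaly matching conditions are expressed by the
$SL(3,\Z)$-transformation law of the same ratio \cite{sv:hooft}; see also
\cite{sud,gad}. These are statements about integrands. The problem is to deduce
them from the equality of the integrals. We first fix the class of integrals.

\begin{definition}
A \emph{kernel} is a function of $z\in\C^n$, $x\in\C^m$, $\tau,\sigma\in\HH$ of
the form
\begin{equation}\label{kernel}
\Delta(z,x)=\kappa^n\prod_{a=1}^N
\Gamma\bigl(\rho_a(z)+f_a(x)+s_a\tau+t_a\sigma+b_a\bigr).
\end{equation}
Here $\rho_a$ are integral linear forms, $f_a$ are rational linear forms,
$s_a,t_a,b_a\in\Q$, and no factor is identically zero or infinite. Its
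\emph{anomaly polynomial} is the cubic form
\begin{equation}\label{P}
P=\frac{n\tau\sigma(\tau+\sigma)}{12}+
\sum_{a=1}^N\Bigl(\frac{L_a^3}{3}-\frac{\tau^2+\sigma^2}{12}L_a\Bigr),
\end{equation}
where $L_a=\rho_a(z)+f_a(x)+(s_a-\frac12)\tau+(t_a-\frac12)\sigma$.
The kernel is \emph{fully balanced} if $P$ does not depend on $z$.
\end{definition}

Gamma functions in denominators are covered by the reflection formula in
\eqref{gamma}. In physical terms, full balancing is the absence of gauge
anomalies, pure or mixed. For kernels on root systems it follows from the
ellipticity of the certificates; see the end of Section~2.

Let $\Delta$ be fully balanced, and suppose that for some $\xi\in\mathbb R^m$
\begin{equation}\label{contour}
f_a(\xi)+s_a>0\qquad\text{whenever }\rho_a\ne0 .
\end{equation}
Define $I(x)=\int_{[0,1]^n}\Delta(z,x)\,dz$ in the convex domain where the
arguments of all factors with $\rho_a\neq0$ have positive imaginary parts. This
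domain contains the points with $x$ close to $\xi\tau$ and $\sigma$ small. The
function $I$ continues meromorphically to $\C^m\times\HH^2$ (Appendix~A). We may
then specialize it by putting $x_m=0$, then $x_{m-1}=0$, and so on, as long as
there is no pole on the hyperplane in question, and we specialize $P$ in the
same way. We call $I$ and all these specializations \emph{admissible integrals}.

The class of kernels is stable under invertible rational linear changes of $x$
and under shifts of $x$ by $\Q^m\tau+\Q^m\sigma+\Q^m$. Thus arbitrary rational
constraints on the parameters are allowed, even if they leave no straight
contour. The case $n=0$ gives products of gamma functions.

\begin{theorem}\label{thm:main}
Let $I_1,\dots,I_k$ be admissible integrals with parameters $x$ and with anomaly
polynomials $P_1,\dots,P_k$. Suppose that
$$
C_1(\tau,\sigma)I_1+\dots+C_k(\tau,\sigma)I_k=0
$$
with meromorphic $C_j$, and that no proper nonempty subsum vanishes. Then the
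differences $P_i-P_j$ do not depend on $x$.
\end{theorem}

For $k=2$ this proves the conjecture for admissible integrals, together with the
modular invariance of the certificates (Corollary~\ref{cor:total}). Since the
$C_j$ are arbitrary, Theorem~\ref{thm:main} can say nothing about the part of
$P$ that is free of $x$. This part contains the central charges, and we recover
it by a different method.

Let $G$ be a compact simply connected semisimple group of rank $n\ge0$ with Weyl
group $W$, and use a basis of the coroot lattice for the coordinates $z$. An
\emph{index} is an integral
\begin{equation}\label{index}
I=\frac{\kappa^n}{|W|}\int_{[0,1]^n}
\frac{\prod_a\Gamma\bigl(\rho_a(z)+f_a(x)+\frac12r_a(\tau+\sigma)\bigr)}
{\prod_{\alpha}\Gamma(\alpha(z))}\,dz
\end{equation}
with a fully balanced kernel, where $\alpha$ runs over the roots and the list of
triples $(\rho_a,f_a,r_a)$ is $W$-invariant. In gauge theory, $\rho_a$, $f_a$
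and $r_a\in\Q$ are the weights, flavor charges and $R$-charges of the chiral
fields. With $R=(\tau+\sigma)/2$ we have
\begin{equation}\label{Pk}
P=\frac{R^3}{3}k_3\Bigl(\frac xR\Bigr)
-\frac{(\tau^2+\sigma^2)R}{12}k_1\Bigl(\frac xR\Bigr),\qquad
k_j(\xi)=\dim G+\sum_a\bigl(r_a-1+f_a(\xi)\bigr)^j .
\end{equation}
The coefficients of $k_1$ and $k_3$ are the 't~Hooft anomalies. The central
charges are the values of $\mathbf a=3(3k_3-k_1)/32$ and
$\mathbf c=(9k_3-5k_1)/32$ at the superconformal $R$-symmetry.

\begin{theorem}\label{thm:central}
Let $I$ and $I'$ be indices with the same parameters $x\in\C^m$, $m\geq0$, and
with arbitrary groups $G$ and $G'$. Suppose that in both of them $0<r_a<2$
whenever $\rho_a\ne0$. If $I=I'$, then $k_1=k_1'$ and $k_3=k_3'$ as polynomials.
In particular, the index determines $\mathbf a$ and $\mathbf c$.
\end{theorem}

For example, in \eqref{beta} at $x_j=(\tau+\sigma)/6$ we have
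$k_j=3+12(-2/3)^j$ on the left and $k_j=15(-1/3)^j$ on the right. Both give
$k_1=-5$ and $k_3=-5/9$.

Earlier ways of extracting anomalies from an index use limits in which $p$ and
$q$ both tend to $1$. Di Pietro and Komargodski \cite{dk} obtained $k_1$ in this
way, but Ardehali \cite{ard} found indices for which their formula fails,
because a different point of the torus dominates. On the so-called second sheet
\cite{kks,ck} the contribution of the origin contains both $k_1$ and $k_3$. As
far as we know, its dominance has not been proved in general. We let only $q$
tend to $1$ and keep $p$ small. Then there is exactly one relevant saddle point
for every matter content. The anomalies are read off from the failure of the
expansion at this point to be algebraic over the ring of modular forms
(Theorem~\ref{thm:asympt}).

In Section 2 we solve the problem from \cite{spi:theta} on the general form of
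elliptic hypergeometric terms. Sections 3--5 contain the proof of
Theorem~\ref{thm:main}. Its main step is the existence of difference equations
for all admissible integrals. Sections 6 and 7, which are independent of the
preceding ones, contain the proof of Theorem~\ref{thm:central}.

\section{An elliptic analog of the Ore--Sato theorem}

In this section $\tau$ and $\sigma$ are fixed, and $E=\C/(\Z+\tau\Z)$. We write
$\rho_a(z)=\sum_i\rho_{ai}z_i$. Conditions of the type \eqref{bal} below are
known for terms that are given as products of gamma functions
\cite{spi:terms}. The new assertion is that there are essentially no other
terms. The first step of the proof follows Sato's treatment of the rational case
\cite{sato}. For the facts about abelian varieties used here and later, see
\cite{mum}.

\begin{theorem}\label{thm:ore}
Let $\sigma\notin\Q+\Q\tau$. A function $\Delta$ is an elliptic hypergeometric
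term if and only if
\begin{equation}\label{ore}
\Delta(z)=\varphi(z)\,g(z)\prod_{a=1}^N
\Gamma\Bigl(\rho_a(z)+u_a+\frac{\tau+\sigma}2\Bigr),
\end{equation}
where $\varphi\neq0$ is meromorphic and has period $\sigma$ in each variable,
$g\neq0$ is a rational function on $E^n$, the $\rho_a$ are primitive integral
linear forms, $u_a\in\C$, and
\begin{equation}\label{bal}
\sum_a\rho_a(z)^3=0,\qquad \sum_au_a\rho_{ai}\rho_{aj}\in\Z\quad
\text{for all }i,j.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Pi$ be a product of gamma functions as in \eqref{ore}. By \eqref{gamma}
and \eqref{quasi}, the certificate $T_i\Pi/\Pi$ has period $1$, and the shift
$z_j\to z_j+\tau$ multiplies it by
\begin{equation}\label{mult}
\prod_a(-1)^{\rho_{ai}^2\rho_{aj}}\,
e\Bigl(-\rho_{ai}\rho_{aj}\bigl(\rho_a(z)+u_a
+\tfrac12\rho_{ai}\sigma+\tfrac12\rho_{aj}\tau\bigr)\Bigr).
\end{equation}
Hence $\Pi$ is an elliptic hypergeometric term exactly when \eqref{bal} holds.
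It remains to bring an arbitrary term $\Delta$ to the form \eqref{ore}. By
reflection, we may use gamma functions in the denominator too.

For $\nu\in\Z^n$ let $D_\nu$ be the divisor of $T^\nu\Delta/\Delta$ on $E^n$.
Then
\begin{equation}\label{cocycle}
(T^\mu-1)D_\nu=(T^\nu-1)D_\mu .
\end{equation}
Only finitely many $\Z^n$-orbits of irreducible divisors occur in the $D_\nu$,
and we treat each orbit separately. If an irreducible divisor $Y$ is fixed by
$T^\nu$, then it is invariant under the Zariski closure of $\Z\nu\sigma$, which
is the curve $\nu E$. Therefore the stabilizer of $Y$ is a saturated proper
sublattice, with quotient $\Z^k$, $k\geq1$. The divisors supported on the orbit
of $Y$ form a free module of rank one over $\Z[X_1^{\pm1},\dots,X_k^{\pm1}]$,
where the $X_i$ are shifts.

If $k\ge2$, then $X_1-1$ and $X_2-1$ are coprime, and \eqref{cocycle} shows that
this part of $D_\nu$ equals $(T^\nu-1)D$ with $D$ independent of $\nu$. If
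$k=1$, the stabilizer is the kernel of a primitive form $\rho$, and $Y$ is a
fiber of $\rho:E^n\to E$. By \eqref{cocycle}, this part of $D_\nu$ equals
$(X_1^{\rho(\nu)}-1)(X_1-1)^{-1}D$. These are the divisors produced by a finite
product of functions $\Gamma(\rho(z)+u)^{\pm1}$. Altogether, there are a product
$\Pi$ and a divisor $D$ such that
\begin{equation}\label{split}
\operatorname{div}(T_i\Delta/\Delta)=\operatorname{div}(T_i\Pi/\Pi)+(T_i-1)D .
\end{equation}

The N\'eron--Severi class of $D$ is a Hermitian matrix $H$ over
$\operatorname{End}E$. We claim that $H$ is symmetric, even if $E$ has complex
multiplication. The divisor $(T_i-1)D$ lies in
$\operatorname{Pic}^0(E^n)=E^n$, and up to a common sign its coordinates are
$H_{ji}\sigma$. The left-hand side of \eqref{split} is principal. Hence the
divisor of $T_i\Pi/\Pi$ lies in $\operatorname{Pic}^0$ too, that is,
$\sum_a\rho_{ai}\rho_a^2=0$. By \eqref{mult}, up to a common sign its
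coordinates are $\sum_au_a\rho_{ai}\rho_{aj}$, which is symmetric in $i,j$. Thus
$(H_{ij}-H_{ji})\sigma=0$ in $E$. Since $\sigma$ has infinite order,
$H_{ij}=H_{ji}$, and so $H_{ij}\in\Z$.

It follows that $D$ is linearly equivalent to an integral combination of
translates of the divisors $z_i=0$ and $z_i+z_j=0$, $i<j$. So $D$ is the divisor
of a rational function $g$ times a product of functions
$\theta(v)^{\pm1}$, where $v=z_i+u$ or $v=z_i+z_j+u$. Since
$\theta(v)=\Gamma(v+\sigma)/\Gamma(v)$, these can be absorbed in $\Pi$.

Now the certificates of $\Delta/(g\Pi)$ have no zeros or poles. Their second
logarithmic derivatives are entire and elliptic, hence constant. Having period
$1$, the certificates are of the form $c_i\,e(\sum_jb_{ij}z_j)$ with
$b_{ij}\in\Z$. The shifts commute, so $q^{b_{ij}}=q^{b_{ji}}$ and
$b_{ij}=b_{ji}$. Every such system of certificates comes from a product of
functions $\tilde\theta(v)^{\pm1}=(\Gamma(v+\tau)/\Gamma(v))^{\pm1}$ with $v$ as
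above. After these are absorbed in $\Pi$, the remaining factor $\varphi$ has
period $\sigma$.
\end{proof}

Formula \eqref{mult} does not require the $\rho_a$ to be primitive. It shows
that if a kernel \eqref{kernel} is an elliptic hypergeometric term in $z$ for
generic $x,\tau,\sigma$, then $P$ has no terms of degree $3$ or $2$ in $z$. If
the list of factors is invariant under the Weyl group of a root system of rank
$n$, then the terms of degree $1$ vanish as well, because there are no invariant
linear forms. Such a kernel is therefore fully balanced.

\section{Jacobi forms attached to a kernel}

From now on $\tau$ and $\sigma$ are variables. Let $y\in\C^k$ stand for the list
$(x,\sigma)$ or $(z,x,\sigma)$. We write a rational quadratic form in $(y,\tau)$
as
$$
Q=Q^{(2)}(y)+2\tau Q^{(1)}(y)+\tau^2Q^{(0)},
$$
and we denote by $Q^{(2)}(\cdot,\cdot)$ the symmetric bilinear form of
$Q^{(2)}$.

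\begin{definition}
The space $\J(Q)$ consists of the meromorphic functions $\phi$ on
$\C^k\times\HH$ for which $\psi=e(Q^{(1)}(y)+\frac12\tau Q^{(0)})\phi$ satisfies
\begin{align*}
\psi(y+\lambda\tau+\mu,\tau)
&=e\bigl(-Q^{(2)}(\lambda,y)-\tfrac12\tau Q^{(2)}(\lambda)\bigr)\psi(y,\tau),\\
\psi\Bigl(\frac y{c\tau+d},\gamma\tau\Bigr)
&=e\Bigl(\frac{c\,Q^{(2)}(y)}{2(c\tau+d)}\Bigr)\psi(y,\tau).
\end{align*}
Here $\lambda,\mu$ run over a subgroup of finite index in $\Z^k$, and $\gamma$,
with bottom row $(c,d)$, runs over a subgroup of finite index in $SL(2,\Z)$.
These subgroups may depend on $\phi$.
\end{definition}

The space $\J(0)$ is the field of functions that are elliptic in $y$ and modular
invariant, in the sense of finite index. We denote it by $F$ for $y=(x,\sigma)$
and by $\widetilde F$ for $y=(z,x,\sigma)$. Clearly
$\J(Q)\J(Q')\subset\J(Q+Q')$, and a rational linear substitution in $y$ acts on
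$Q$ by the same substitution.

If $v$ is a rational linear form in $(y,\tau)$ and $b\in\Q$, then
\begin{equation}\label{type}
\theta(v+b+\tfrac\tau2)\in\J(v^2-\tau^2/12).
\end{equation}
Indeed, let $v=w+s\tau$ with $w$ linear in $y$. By the triple product identity,
$$
\psi=\frac1{\eta(\tau)}\sum_{j\in\Z}(-1)^je(jb)\,
e\bigl((j+s)w+\tfrac12(j+s)^2\tau\bigr),
$$
and \eqref{type} is the classical transformation law of a theta function with
rational characteristics.

Every rational quadratic form is an integral combination of squares of rational
linear forms. Also $e(-Q^{(1)}-\frac12\tau Q^{(0)})\in\J(Q)$ when $Q^{(2)}=0$.
Hence each $\J(Q)$ is nonzero, and so it is one-dimensional over $\J(0)$.

\begin{lemma}\label{lem:cert}
Let $T$ be a shift of $(z,x)$ by $\sigma$ times a rational vector, which changes
each $L_a$ by an integral multiple of $\sigma$. Then
$T\Delta/\Delta\in\J((TP-P)/\sigma)$.
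\end{lemma}

\begin{proof}
The step $L_a\to L_a+\sigma$ multiplies the $a$-th factor of \eqref{kernel} by
$\theta(v+b_a+\frac\tau2)$ with $v=L_a+\frac\sigma2$. It increases the $a$-th
summand of \eqref{P} by $\sigma(v^2-\tau^2/12)$. Now apply \eqref{type} to each
step.
\end{proof}

\begin{lemma}\label{lem:direct}
The sum of the spaces $\J(Q)$ is direct.
\end{lemma}

\begin{proof}
Let $\sum\phi_Q=0$ be a finite relation with $\phi_Q\in\J(Q)$. For a
sufficiently divisible $\lambda\in\Z^k$, the shift $y\to y+l\lambda\tau$
multiplies $\phi_Q$ by
$$
e\bigl(-\tfrac12l^2\tau Q^{(2)}(\lambda)-lQ^{(2)}(\lambda,y)
-l\tau Q^{(1)}(\lambda)\bigr).
$$
Choose $\lambda$ so that distinct forms $Q^{(2)}$ take distinct values on it,
and likewise for $Q^{(1)}$. As $l\to\infty$, the multipliers of distinct pairs
$(Q^{(2)},Q^{(1)})$ have different orders of growth. So we may assume that this
pair is the same for all terms.

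After division by a common factor, the relation becomes
$\sum g_Q\,e(-\frac12\tau Q^{(0)})=0$ with $g_Q\in\J(0)$. Then
$\sum g_Q(y,\tau)\,e(-\frac12Q^{(0)}\gamma\tau)=0$ for all $\gamma$ in a
subgroup of finite index. For fixed $(y,\tau)$ this is a Laurent polynomial in
$e(\gamma\tau/M)$ for some integer $M$. It has infinitely many roots, because
$\im\gamma\tau$ takes infinitely many values. Hence all $g_Q$ vanish.
\end{proof}

\section{Difference equations for the integrals}

Difference equations are known for particular families of elliptic
hypergeometric integrals; see, e.g., \cite{spi:theta,rs,in}. They exist in
general. The proof adapts the dimension count of Bernstein \cite{ber}, which
underlies the corresponding results for plain and $q$-hypergeometric sums and
integrals \cite{wz,sab}.

Fix $\omega\in\Z^m$ with all $f_a(\omega)\in\Z$. Let $T$ be the shift
$x\to x+\sigma\omega$, and put
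\begin{equation}\label{Ql}
Q_l=(T^lP-P)/\sigma,\qquad l=0,1,2,\dots
\end{equation}
These are rational quadratic forms in $(x,\sigma,\tau)$.

\begin{theorem}\label{thm:hol}
Every admissible integral satisfies an equation
\begin{equation}\label{rec}
\sum_{l=0}^kc_l\,T^lI=0,\qquad c_l\in\J(-Q_l),\quad c_k\ne0.
\end{equation}
The space $\sum_{l\ge0}\J(-Q_l)\,T^lI$ is finite-dimensional over $F$.
\end{theorem}

\begin{proof}
The second assertion follows from the first: apply $T^j$ to \eqref{rec} and use
$Q_{l+j}=Q_j+T^jQ_l$. In Steps 1--4 we prove \eqref{rec} before any
specialization.

\emph{Step 1: an auxiliary ring.}
The functions $\wp(u)/\wp(\sigma)$ and $\wp'(u)/\wp'(\sigma)$, where $\wp$ has
periods $1,\tau$, generate the function field of an elliptic curve over $F$.
The points $\tau/2$ and $\sigma$ are rational over $F$, and $\sigma$ has
infinite order. Let $\OO$ be the ring of functions on this curve with poles only
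at the points $\tau/2+j\sigma$, $j\in\Z$. Let $\OO_d$ consist of the functions
with at most simple poles, located at these points with $|j|\le d$. Then
$\dim_F\OO_d=2d+1$.

Let $S$ be the translation by $\sigma$. The zero set of a nonzero $S$-stable
ideal of $\OO$ is finite and $S$-stable, so it is empty and the ideal is $\OO$.
Similarly, the $S$-invariant elements of $\OO$ are constants. It follows that
for every $\OO$-module $M$ with a compatible action of $S$, the map
\begin{equation}\label{inj}
\OO\otimes_FM^S\longrightarrow M
\end{equation}
is injective. Indeed, take a shortest relation $\sum\phi_jm_j=0$ among
$F$-independent invariant elements. The first coefficients of all relations
among these $m_j$ form a nonzero $S$-stable ideal, so we may take $\phi_1=1$.
Subtracting the shifted relation gives a shorter one. Hence all $\phi_j$ are
invariant and lie in $F$, which is a contradiction.

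\emph{Step 2: the initial estimate.}
Choose nonzero $\mu_l\in\J(-Q_l)$ and put $\Delta_l=\mu_lT^l\Delta$. Let $M_n$
be the $F$-span of the functions
$$
\phi_1(z_1)\cdots\phi_n(z_n)\,T_1^{\nu_1}\cdots T_n^{\nu_n}\Delta_l,
\qquad \phi_i\in\OO,\quad \nu_i\in\Z,\quad l\ge0,
$$
and define $M_{k-1}=M_k/(T_k-1)M_k$ for $k=n,\dots,1$. The operators
$T_i^{\pm1}$ and the multiplications by $\phi(z_i)$ act on $M_k$ for $i\le k$.
Let $V_k(d)\subset M_k$ be spanned by the classes of
\begin{equation}\label{gens}
\phi_1(z_1)\cdots\phi_k(z_k)\,T_1^{\nu_1}\cdots T_k^{\nu_k}\Delta_l,
\qquad \phi_i\in\OO_d,\quad |\nu_i|\le d,\quad 0\le l\le d.
\end{equation}
We claim that, as $d\to\infty$,
\begin{equation}\label{growth}
\dim_FV_k(d)=O(d^k).
\end{equation}

Let $k=n$. Since $P$ does not depend on $z$, Lemma~\ref{lem:cert} shows that the
functions \eqref{gens}, divided by $\Delta$, lie in $\widetilde F$. As functions
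of $z$ they are all periodic with respect to one sublattice of finite index in
$(\Z+\tau\Z)^n$, because they are built from elements of $\OO$ and from shifts
of finitely many certificates. Their poles are bounded by the divisor of
$$
\prod_{|j|\le Cd}\ \prod_{\rho_a\neq0}
\theta\bigl(\rho_a(z)+f_a(x)+s_a\tau+(t_a+j)\sigma+b_a\bigr)
\prod_{i=1}^n\theta(z_i-\tfrac\tau2-j\sigma),
$$
where $C$ is a constant. This divisor is ample, and its class is $O(d)$ times a
fixed class. By the Riemann--Roch theorem, for generic $(x,\sigma,\tau)$ our
functions of $z$ span a complex vector space of dimension $O(d^n)$.

The same bound holds over $F$. To see this, substitute $z=\nu\sigma$, where
$\nu\in\Q^n$ lies outside finitely many affine hyperplanes. This maps our
functions into $F$, and the rank of the resulting matrix is at most the above
dimension. An $F$-linear relation that holds after all these substitutions holds
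identically. This proves \eqref{growth} for $k=n$.

\emph{Step 3: elimination of a variable.}
Assume \eqref{growth} for some $k\ge1$. Let $U(d)\subset V_k(d)$ be spanned by
the classes \eqref{gens} with $\phi_k=1$, and let $K(d)$ be the kernel of
$T_k-1$ on $U(d)$. Multiplication by $\OO_d$ in the variable $z_k$ maps $K(d)$
into $V_k(d)$. By \eqref{inj}, $(2d+1)\dim K(d)\le\dim V_k(d)$, so that
$\dim K(d)=O(d^{k-1})$.

The space $V_{k-1}(d)$ is the image of $U(d)$, and $(T_k-1)U(j)\subset U(j+1)$.
Therefore, for $j\ge d$,
$$
\dim V_{k-1}(d)\le\dim U(j+1)-\dim U(j)+\dim K(j).
$$
Summation over $d\le j<2d$ gives
$$
d\,\dim V_{k-1}(d)\le\dim U(2d)+d\,\dim K(2d)=O(d^k).
$$
This proves \eqref{growth} for all $k$.

\emph{Step 4: integration.}
The dimension of $V_0(d)$ is bounded. Hence there is an identity
\begin{equation}\label{tele}
\sum_lc_l\,T^l\Delta=\sum_{i=1}^n(T_i-1)G_i,\qquad G_i\in M_n,
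\end{equation}
with $c_l\in\J(-Q_l)$ not all zero. It involves only finitely many shifts of
$\Delta$ and finitely many elements of $\OO$. Take a generic point with $x$
close to $\xi\tau$ and $|\sigma|$ small compared with $\im\tau$. By
\eqref{contour}, all gamma functions in \eqref{tele} that depend on $z$ have
arguments in $\HH$ when $|\im z_i|\le|\sigma|$. The poles of the elements of
$\OO$ also lie outside this strip. So each $G_i$ is holomorphic there and has
period $1$, and the integral of $(T_i-1)G_i$ over $[0,1]^n$ vanishes by the
Cauchy theorem. This gives \eqref{rec} on an open set, and hence everywhere.

\emph{Step 5: specialization.}
Suppose that $\omega_m=0$ and that $I$ has no pole on $x_m=0$. Let $j$ be the
least order of the $c_l$ along this hyperplane. Multiply \eqref{rec} by
$\theta(x_m)^{-j}$ and put $x_m=0$. We obtain a nontrivial equation. By
\eqref{type}, its coefficients lie in $\J(Q^*-Q_l|_{x_m=0})$ with $Q^*$
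independent of $l$. It remains to multiply it by a nonzero element of
$\J(-Q^*)$.
\end{proof}

\section{Total ellipticity of integral identities}

Theorem~\ref{thm:hol} says that $T^lI$ behaves, up to a bounded error, like an
element of $\J(Q_l)$. A valuation turns this into a property of the function $I$
alone.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order the group of rational quadratic forms in $(x,\sigma,\tau)$
lexicographically. By Lemma~\ref{lem:direct}, the formula
$$
v\Bigl(\sum\phi_Q\Bigr)=\min\{Q:\phi_Q\ne0\}
$$
defines a valuation on the integral domain $\bigoplus\J(Q)$, and this valuation
is trivial on $F$. By Chevalley's extension theorem it extends, with a larger
value group, to the field of all meromorphic functions on $\C^m\times\HH^2$.
Elements with distinct valuations are linearly independent over $F$. Hence $v$
takes finitely many values on a finite-dimensional $F$-space.

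Split the terms of the given relation into classes, putting two terms in the
same class if the difference of their anomaly polynomials is free of $x$.
Suppose that there are at least two classes. Let $H_j$ be the sum over the
$j$-th class, and let $P^{[j]}$ be one of its polynomials. Then $H_j\ne0$ and
$\sum H_j=0$. Choose $\omega\in\Z^m$, sufficiently divisible for all the
kernels, so that $\partial_\omega(P^{[i]}-P^{[j]})\ne0$ for all $i\ne j$. The
forms \eqref{Ql} depend only on the class, and we denote them by $Q_l^{[j]}$.

The shift $T$ fixes functions of $\tau$ and $\sigma$. So, by
Theorem~\ref{thm:hol}, the space $\sum_l\J(-Q_l^{[j]})T^lH_j$ is
finite-dimensional over $F$. Thus
$$
v(T^lH_j)-Q_l^{[j]},\qquad l=0,1,2,\dots,
$$
takes finitely many values for each $j$. Since $\sum_jT^lH_j=0$, for each $l$
two of the valuations $v(T^lH_j)$ coincide. Hence, for some $i\ne j$, the
difference $Q_l^{[i]}-Q_l^{[j]}$ takes one value infinitely often. But this
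difference is a polynomial in $l$ whose linear coefficient is
$\partial_\omega(P^{[i]}-P^{[j]})\neq0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:total}
Let $I$ and $I'$ be admissible integrals with kernels $\Delta(z,x)$ and
$\Delta'(z',x)$, and let $I=C(\tau,\sigma)I'\ne0$. Then every certificate of
$\Delta/\Delta'$, for a shift as in Lemma~\ref{lem:cert}, lies in $\J(0)$. That
is, it is elliptic in $z,z',x,\sigma$ and modular invariant, with respect to
subgroups of finite index.

If all $b_a$ vanish, then the certificates are invariant under every shift of
$(z,z',x,\sigma)$ by $\tau$ times an integral vector that changes the arguments
of all gamma functions by integral multiples of $\tau$. In particular, for
integral $f_a,t_a$ they have the period $\tau$ in each variable.
\end{corollary}

\begin{proof}
The polynomial $P-P'$ does not depend on $z,z',x$, so the first assertion
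follows from Lemma~\ref{lem:cert}. If all $b_a$ vanish, the proof of that lemma
writes a certificate as $\prod\theta(v_j+\frac\tau2)^{\epsilon_j}$ with
$\sum\epsilon_j(v_j^2-\tau^2/12)=0$. Let the shift change $v_j$ by $k_j\tau$,
where $k_j\in\Z$. Applying its powers to the last identity, we get
$\sum\epsilon_jk_jv_j=0$ and $\sum\epsilon_jk_j^2=0$. In particular,
$\sum\epsilon_jk_j$ is even. So the product of the multipliers \eqref{quasi}
equals $1$.
\end{proof}

\section{The index in the limit $q\to1$}

Let $E_2,E_4,E_6$ be the Eisenstein series in $\tau$ with constant term $1$. Let
$\A$ be the algebraic closure of $\C(E_4,E_6)$ in the field of convergent
Puiseux series in $p$. We regard its elements as functions of $\tau$ for large
$\im\tau$. The field $\A$ is algebraically closed and contains $\eta(\tau)$.

The limit $q\to1$ with fixed $p$ was used by Bazhanov and Sergeev \cite{bs} as
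the quasiclassical limit of lattice models built from $A_n$ integrals. We need
the following property of the complete expansion.

\begin{theorem}\label{thm:asympt}
Let $I$ be an index \eqref{index} with $m=0$ and with $0<r_a<2$ for all $a$.
For each $\tau$ with sufficiently large imaginary part, as
$\sigma=i\varepsilon$ and $\varepsilon\to+0$, there is an asymptotic expansion
\begin{equation}\label{asympt}
I\sim e^{\Psi(\tau)/\sigma}\,p^{-(3k_3-k_1)/48}
\exp\Bigl(-\frac{\pi^2}{144}(k_3-k_1)E_2(\tau)\sigma^2\Bigr)
\sum_{j\ge0}u_j(\tau)\sigma^j ,
\end{equation}
where $u_j\in\A$ and $u_0\ne0$.
\end{theorem}

We start with a fact about theta functions. The Weierstrass equation for the
lattice $\Z+\tau\Z$ defines an elliptic curve $E$ over $\A$, and its torsion
points are rational over $\A$. Let $\A(E^n)$ be the function field of $E^n$. It
is stable under differentiation in $z$. For $s\in\Q$ put
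$$
\vartheta_s(u)=e\bigl(B_1(s)u+\tfrac12B_2(s)\tau\bigr)\,\theta(u+s\tau),
$$
where $B_j$ are the Bernoulli polynomials.

\begin{lemma}\label{lem:alg}
Let $\rho_a$ be integral linear forms, $s_a\in\Q$, and $m_a\in\Z$, with
$\sum m_a\rho_a^2=0$. If no factor vanishes identically, then some positive
power of $\prod\vartheta_{s_a}(\rho_a(z))^{m_a}$ lies in $\A(E^n)$.
\end{lemma}

\begin{proof}
The shifts of $u$ by $1$ and $\tau$ multiply $\vartheta_s(u)$ by a root of unity
and by $-e(-u-\tau/2)$. So a power of the product is elliptic. The divisor of
the product is $\sum_{\rho_a\neq0}m_a\rho_a^*[-s_a\tau]$. A multiple of it is
principal over $\A$, because the points $s_a\tau$ are torsion and
$\sum_{\rho_a\neq0} m_a\rho_a^*[0]$ is principal by the theorem of the cube.
Thus a power of the product is an element of $\A(E^n)$ times a function of
$\tau$.

To find this function, take a point $z\in\Q^n$ outside the zeros of all factors.
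For rational $u$, the value $\vartheta_s(u)$ is a root of unity times a Siegel
function. The latter is a modular function \cite{kl}, so it lies in $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asympt}]
Put $s_a=r_a/2\in(0,1)$ and $w_a=\rho_a(z)+s_a\tau$. Full balancing and the
absence of $W$-invariant linear forms give
\begin{equation}\label{free}
\sum_a\rho_a^3=0,\qquad
\sum_aB_1(s_a)\rho_a^2+\sum_{\alpha>0}\alpha^2=0,\qquad
\sum_a\chi(s_a)\rho_a=0,
\end{equation}
where $\chi$ is an arbitrary function. The integrand is invariant under the
affine Weyl group. So we may drop the factor $1/|W|$ and integrate over the
alcove $\{z:0<\alpha(z)<1\text{ for all }\alpha>0\}$.

\emph{Step 1: expansion of the integrand.}
For $0<\im w<\im\tau$ let
$$
\ell(w)=\log\theta(w)=-\sum_{k\ge1}\frac{e(kw)+p^ke(-kw)}{k(1-p^k)},
$$
and let $\ell^{(-1)}$ be the termwise antiderivative of this series. For $0<s<1$
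we have
\begin{equation}\label{loggamma}
\log\Gamma(w+s\sigma)=\sum_{k\ge1}
\frac{e(kw)q^{ks}-p^ke(-kw)q^{k(1-s)}}{k(1-p^k)(1-q^k)}
\sim\sum_{j\ge0}\frac{B_j(s)}{j!}\,\ell^{(j-1)}(w)\,\sigma^{j-1}.
\end{equation}
The expansion is locally uniform in $w$. Indeed, the terms decay exponentially
in $k$, and each derivative of $te^{-st}/(1-e^{-t})$ is bounded on $t\ge0$.

For the roots we use $1/(\Gamma(u)\Gamma(-u))=\theta(u)\tilde\theta(-u)$ and the
modular transformation
\begin{equation}\label{modular}
\tilde\theta(-u)=e^{-\pi i\left(B_2(u)/\sigma+B_1(u)+\sigma/6\right)}
\prod_{j\ge0}\bigl(1-e^{-2\pi(j+u)/\varepsilon}\bigr)
\bigl(1-e^{-2\pi(j+1-u)/\varepsilon}\bigr).
\end{equation}
The infinite product is bounded by $1$ for $u\in[0,1]$. It differs from $1$ by
an exponentially small amount on compact subsets of the strip
$0<\operatorname{Re}u<1$. Apart from these products, the integrand equals
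$e^{\Phi(z)/\sigma}A(z,\sigma)$, where
$$
\Phi(z)=-\pi i\sum_{\alpha>0}B_2(\alpha(z))+\sum_a\ell^{(-1)}(w_a).
$$
For fixed $\tau$ the amplitude $A$ stays bounded near the closed alcove. Near
its interior, $\log A\sim\sum_{j\ge0}g_j(z)\sigma^j$. If $n_+$ is the number of
positive roots, then \eqref{free}--\eqref{modular} give
\begin{align}
e^{g_0}&=i^{n_+}\,p^{-n_+/12-\frac12\sum_aB_1(s_a)B_2(s_a)}
\prod_{\alpha>0}\vartheta_0(\alpha(z))
\prod_a\vartheta_{s_a}(\rho_a(z))^{B_1(s_a)},\label{g0}\\
g_j&=-\frac{\pi i\,n_+}6\,\delta_{j1}
+\sum_a\frac{B_{j+1}(s_a)}{(j+1)!}\,\ell^{(j)}(w_a),\qquad j\ge1.\label{gj}
\end{align}

\emph{Step 2: the saddle point.}
We have $\Phi/\sigma=-V/\varepsilon$ with $V=i\Phi$. On a fixed complex
neighborhood of the closed alcove, $V$ is holomorphic in $z$ and in a root of
$p$ near $p=0$. At $p=0$ it equals
$$
V_0(z)=\pi\sum_{\alpha>0}B_2(\alpha(z)).
$$
This quadratic function is strictly convex on the real space, because $G$ is
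semisimple.

Its minimum lies inside the alcove. Indeed, on each simple factor normalize the
scalar product so that the long roots have squared length $2$. Then
$\sum_{\alpha>0}\alpha(z)\alpha=h^\vee z$, where $h^\vee$ is the dual Coxeter
number. So the minimum is at $z_0=\varrho/h^\vee$, where $\varrho$ is half the
sum of the positive roots, and $0<(\alpha,\varrho)\le h^\vee-1$ for $\alpha>0$.

For small $p$, the function $V$ has a nondegenerate critical point $z_*$ near
$z_0$, given by convergent Puiseux series in $p$. Deform the alcove by
$z\mapsto z+\beta(z)(z_*-z_0)$, where the smooth function $\beta$ equals $1$
near $z_0$ and has compact support in the open alcove. For small $p$, the real
part of $V-V(z_*)$ at the image of $z$ is at least $\delta|z-z_0|^2$ with
$\delta>0$. Near $z_0$ this holds because $\operatorname{Re}V''$ is positive
definite, and elsewhere because $V$ is close to $V_0$.

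The Laplace method therefore applies. Since
$\prod_{j\geq1}(1-q^j)$ equals
$\varepsilon^{-1/2}e^{-\pi/(12\varepsilon)+\pi\varepsilon/12}$ up to an
exponentially small relative error, it gives
\begin{equation}\label{laplace}
I\sim (2\pi)^{n/2}e^{\Psi(\tau)/\sigma}\,p^{-n/24}\eta(\tau)^n\,
\frac{e^{g_0(z_*)}}{\sqrt{\det V''(z_*)}}
\Bigl(1+\sum_{j\ge1}v_j\sigma^j\Bigr),
\end{equation}
where $\Psi=\Phi(z_*)-\pi in/12$. Each $v_j$ is a universal polynomial, with
complex coefficients, in the following quantities taken at $z_*$: the entries
of $(\Phi'')^{-1}$, the derivatives of $\Phi$ of order at least $3$, the
derivatives of $g_0$ of order at least $1$, and the functions $g_1,g_2,\dots$
with their derivatives.

\emph{Step 3: the saddle point is algebraic.}
By the last two relations in \eqref{free},
$$
\exp\frac{\partial\Phi}{\partial z_i}
=\pm\prod_a\vartheta_{s_a}(\rho_a(z))^{\rho_{ai}} .
$$
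By the first relation and Lemma~\ref{lem:alg}, a power $h_i$ of this function
lies in $\A(E^n)$. Hence all derivatives of $\Phi$ of order at least $2$ lie in
$\A(E^n)$.

The point $z_*$ defines a point of $E^n$ over the field of Puiseux series. It
solves the system $h_1=\dots=h_n=1$. The solution is isolated, because
$\Phi''(z_*)$ is invertible. As the system is defined over the algebraically
closed field $\A$, so is this point. Therefore every element of $\A(E^n)$ that
is regular at $z_*$ takes there a value in $\A$.

\emph{Step 4: the amplitude.}
By \eqref{free} and Lemma~\ref{lem:alg}, a power of the product of theta
functions in \eqref{g0} lies in $\A(E^n)$. None of its factors vanishes at
$z_*$. So its value at $z_*$ is a nonzero element of $\A$, and the derivatives
of $g_0$ lie in $\A(E^n)$.

Next, put $Z(w)=\zeta(w)-\frac{\pi^2}3E_2w$, where $\zeta$ is the Weierstrass
function. Then
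$$
\ell'(w)=Z(w)+\pi i,\qquad \ell''(w)=-\wp(w)-\frac{\pi^2}3E_2 .
$$
We have $Z(s_a\tau)\in\A$, because $Z(s_a\tau)+2\pi is_a$ is an Eisenstein
series of weight one. By the addition and duplication formulas for $\zeta$, it
follows that $Z(w_a)-\sum_i\rho_{ai}Z(z_i)\in\A(E^n)$. Since
$\sum_aB_2(s_a)\rho_a=0$, we obtain $g_1\in\A(E^n)$. Finally, \eqref{gj} shows
that $g_j\in\A(E^n)$ for $j\ge3$, and that
$$
g_2+\frac{\pi^2}{18}E_2\sum_aB_3(s_a)\in\A(E^n).
$$
The term with $E_2$ does not depend on $z$, so we take its exponential out of
the integral before applying the Laplace method. After that, all $v_j$ in
\eqref{laplace} lie in $\A$.

It remains to collect the constants. For $t=r-1$ and $s=r/2$ we have
$\frac12B_1(s)B_2(s)=(3t^3-t)/48$ and $B_3(s)=(t^3-t)/8$. Since
$\dim G=n+2n_+$,
$$
\frac n{24}+\frac{n_+}{12}+\frac12\sum_aB_1(s_a)B_2(s_a)=\frac{3k_3-k_1}{48},
\qquad \sum_aB_3(s_a)=\frac{k_3-k_1}8 .
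$$
This gives \eqref{asympt}.
\end{proof}

\section{Matching of the central charges}

We use Mahler's theorem \cite{mah}: the functions $p,E_2,E_4,E_6$ are
algebraically independent over $\C$. In particular, $E_2\notin\A$, and
$p^t\notin\A$ for rational $t\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
First let $m=0$ and $0<r_a<2$ for all $a$ in both indices. Compare the two
expansions \eqref{asympt}. The function $e^{(\Psi-\Psi')/\sigma}$ has a finite
nonzero limit, so $\Psi=\Psi'$, and the remaining power series in $\sigma$
coincide. Their constant terms show that
$$
p^{\left((3k_3-k_1)-(3k_3'-k_1')\right)/48}\in\A .
$$
Hence $3k_3-k_1=3k_3'-k_1'$. The coefficients of $\sigma^2$ now show that
$$
\bigl((k_3-k_1)-(k_3'-k_1')\bigr)E_2\in\A .
$$
Hence $k_3-k_1=k_3'-k_1'$, and both anomalies agree.

Next let $m=0$, but allow arbitrary $r_a$ when $\rho_a=0$. Write $I=SI_0$ and
$I'=S'I_0'$, where $S$ and $S'$ collect the factors with $r_a\notin(0,2)$. The
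functions $I_0$ and $I_0'$ are holomorphic in roots of $p$ and $q$ near the
origin, and they equal $1$ at the origin. Thus $S/S'$ has no zeros or poles when
$\im\tau$ and $\im\sigma$ are large. By reflection,
$$
S/S'=\prod_{s<0}\Gamma\bigl(s(\tau+\sigma)\bigr)^{m_s},
$$
a finite product over nonintegral $s$ with $m_s\in\Z$. These gamma functions
have no zeros in $\HH^2$.

Suppose that some $m_s$ is nonzero, and take the least such $s$. For an integer
$k>-2s$, the line $s\tau+(s+k)\sigma=1$ is a pole of
$\Gamma(s(\tau+\sigma))$, and it contains points with arbitrarily large
$\im\tau$ and $\im\sigma$. It is a pole of the factor with $s'\geq s$ only if
$$
(s'+j',\,s'+k')=l\,(s,\,s+k),\qquad j',k'\in\Z_{\ge0},\quad
l\in\Z\setminus\{0\}.
$$
Both entries on the left are at least $s$. This forces $l=1$ and $s'=s$. So
$S/S'$ has a zero or a pole on this line, which is a contradiction. Hence all
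$m_s$ vanish and $I_0=I_0'$. The reflection $r\to2-r$ changes the signs of $r-1$
and $(r-1)^3$, so $S$ and $S'$ contribute equally to the anomalies. The first
case applies to $I_0$ and $I_0'$.

Finally, let $m$ be arbitrary. Put $x=\xi(\tau+\sigma)/2$ with $\xi\in\Q^m$
small and outside finitely many affine hyperplanes. We get two equal indices
without parameters, whose $R$-charges $r_a+f_a(\xi)$ satisfy our assumptions.
Therefore $k_j(\xi)=k_j'(\xi)$ for $j=1,3$. Such $\xi$ are Zariski dense, so the
polynomials coincide.
\end{proof}

In terms of the central charges, the two transcendental factors in
\eqref{asympt} used above are
$$
p^{-2\mathbf a/9}\qquad\text{and}\qquad
\exp\Bigl(-\frac{2\pi^2}{81}(3\mathbf c-2\mathbf a)E_2\sigma^2\Bigr).
$$
So, under the assumptions of Theorem~\ref{thm:asympt}, $\mathbf a$ and
$\mathbf c$ are the unique rational numbers for which division by these factors
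makes the expansion of $e^{-\Psi/\sigma}I$ algebraic over the modular forms.
This description does not refer to any integral representation of $I$.

One case is left open. Suppose that a gauge group has $U(1)$ factors, or that no
common $R$-symmetry puts the charged fields of both theories in the range
$0<r_a<2$. If the two integrals are admissible, equal and nonzero, then
Theorem~\ref{thm:main} and \eqref{Pk} still show that $k_1-k_1'$ and $k_3-k_3'$
are constants. Thus all anomalies involving a flavor symmetry match. We have not
proved that these two constants vanish.

\appendix

\section{Meromorphic continuation of the integrals}

The continuation used in the introduction is of the kind treated by Rains in the
appendix to \cite{rai:trans}. For completeness, we give a short proof.

Discard the factors with $\rho_a=0$. Put $w_i=e(z_i)$, and regard
$y_a=e(f_a(x)+s_a\tau+t_a\sigma+b_a)$ as independent variables in $\C^*$. Call a
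meromorphic function of $(w,y,p,q)$, $0<|p|,|q|<1$, \emph{tame} if its poles lie
on hypersurfaces
$$
w^\rho y^\beta p^jq^k=1,\qquad j,k\in\Z_{\ge0},
$$
where $(\rho,\beta)$ runs over a finite set of integral vectors with
$\beta\ne0$ and all $\beta_a\ge0$. The kernel is tame, and every tame function
is holomorphic near the set $|w_i|=1$, $|y_a|<1$. It suffices to show that the
integral of a tame function over $|w_n|=1$, taken near this set, continues to a
tame function of the other variables.

Let the other variables range over a large relatively compact product of annuli
$\Omega$. Call a pole inner if $\rho_n<0$ and outer if $\rho_n>0$. Near the
initial set, the inner poles lie inside the unit circle and the outer ones lie
outside it. Choose $r<1<r'$ so that over $\overline\Omega$ all outer poles have
$|w_n|>r$ and all inner poles have $|w_n|<r'$. Only finitely many polar
hypersurfaces meet the set $r\le|w_n|\le r'$ over $\overline\Omega$. On this set
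our function equals $H/(A_0A_-A_+)$, where $H$ is holomorphic and $A_0,A_-,A_+$
are finite products of binomials $1-w^\rho y^\beta p^jq^k$ with $\rho_n=0$,
$\rho_n<0$ and $\rho_n>0$, respectively.

Write the resultant of $A_-$ and $A_+$ with respect to $w_n$ as
$D=U_-A_-+U_+A_+$, with Laurent polynomials $U_\pm$. Then the integral,
multiplied by $A_0D$, equals
$$
\oint_{|w_n|=r}\frac{HU_-}{A_+}\,\frac{dw_n}{2\pi iw_n}
+\oint_{|w_n|=r'}\frac{HU_+}{A_-}\,\frac{dw_n}{2\pi iw_n},
$$
which is holomorphic on $\Omega$. Two binomials $1-cw_n^{l}$ and
$1-c'w_n^{-l'}$ with $l,l'>0$ have a common root only if $c^{l'}(c')^{l}=1$. So
the zeros of $A_0D$ lie on hypersurfaces of the required form, with
$(\rho,\beta)$ in a finite set that does not depend on $\Omega$.

After $n$ steps we obtain a meromorphic function of $(y,p,q)$ that is
holomorphic for $|y_a|<1$. By \eqref{contour}, the image of $\C^m\times\HH^2$
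meets this region. Hence the pullback is a meromorphic function of
$(x,\tau,\sigma)$.

\end{document}
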